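\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1.1in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
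\DeclareMathOperator{\dv}{div}

\title{\Large\bf The two-dimensional Coulomb plasma:\\ exact screening and a short proof of the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the two main theorems of Bauerschmidt, Bourgade, Nikula and Yau on the planar one-component plasma at an arbitrary fixed temperature. These are the expansion of the free energy to order $N$ with a power-saving error, and the Gaussian fluctuations of smooth linear statistics on the macroscopic and all mesoscopic scales. The hypotheses are unchanged and the error terms are smaller. Resampling one particle shows that the electric potential, averaged on the interparticle scale, is polylogarithmic everywhere. Partial balayage then cuts a typical configuration into cells that do not interact at all. These two steps replace the multiscale local laws, and the Yukawa approximation or the screening of electric fields, on which earlier proofs depend.
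\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{One-component plasma}

Let $g(z)=-\log|z|$ and fix $\beta>0$. The one-component plasma with $N$ particles in an external potential $V$ is the probability measure $Z_N^{-1}\ee^{-\beta H(\mathbf z)}\dd\mathbf z$ on $\C^N$, where
\[
H(\mathbf z)=N\sum_j V(z_j)+\sum_{j\ne k}g(z_j-z_k),\qquad Z_N=\int_{\C^N}\ee^{-\beta H(\mathbf z)}\dd\mathbf z .
\]
We take $V:\C\to\R\cup\{+\infty\}$ lower semicontinuous, finite on a set of positive capacity, and such that
\begin{equation}\label{e:growth}
\liminf_{|z|\to\infty}\bigl(V(z)-(2+\varepsilon)\log|z|\bigr)>-\infty\quad\text{for some }\varepsilon>0 .
\end{equation}
The functional $\iint g(z-z')\,\mu(\mathrm dz)\mu(\mathrm dz')+\int V\dd\mu$ then has a unique minimizer $\mu_V$ among probability measures. We write $I_V$ for the minimum and $S_V$ for the support of $\mu_V$, which is compact. As in \cite{BBNY}, we assume throughout that, for some $\alpha_0>0$,
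\begin{equation}\label{e:reg}
\begin{gathered}
V\text{ is }C^5\text{ near }S_V,\qquad \alpha_0\le\Delta V\le\alpha_0^{-1}\text{ on }S_V,\\
\partial S_V\text{ is a finite union of }C^1\text{ curves.}
\end{gathered}
\end{equation}
It is classical \cite{ST,HM} that $\mu_V$ has density $\rho_V=\frac1{4\pi}\Delta V\,\one_{S_V}$, and that there is a constant $c_V$ with
\begin{equation}\label{e:EL}
V_{\rm eff}:=g*\mu_V+\tfrac12V-c_V\ge0\ \text{ a.e.},\qquad V_{\rm eff}=0\ \text{ on }S_V .
\end{equation}

\subsection{Main results}

We prove the following versions of Theorems 1.1 and 1.2 of \cite{BBNY}.

\begin{theorem}\label{t:free}
There is a constant $\zeta_\beta$, depending only on $\beta$, such that for every $V$ satisfying \eqref{e:growth} and \eqref{e:reg},
\[
\frac1{\beta N}\log Z_N=-NI_V+\frac12\log N+\zeta_\beta+\Bigl(\frac12-\frac1\beta\Bigr)\int\rho_V\log\rho_V+\OO\bigl(N^{-1/4}\log^6N\bigr).
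\]
\end{theorem}

For the second theorem, fix $s\in[0,\frac12)$ and $C_0>0$, and set $b=N^{-s}$ and $M=Nb^2$. We consider real functions $f\in C^5$, possibly depending on $N$, that are supported in a disk of radius $C_0b$ and satisfy
\begin{equation}\label{e:f}
\sum_{j=0}^5b^j\|\nabla^jf\|_\infty\le C_0,\qquad \dist(\supp f,\C\setminus S_V)\ge 3N^{-1/4}.
\end{equation}
The centered linear statistic and the correction to its mean are given in terms of
\[
X_V^f=\sum_jf(z_j)-N\int f\dd\mu_V,\qquad Y_V^f=\frac1{4\pi}\int\Delta f\,\log\rho_V .
\]

\begin{theorem}\label{t:clt}
Assume \eqref{e:growth} and \eqref{e:reg}. There is $c>0$ such that, uniformly in $f$ as above and in $0<|\lambda|\le cM$,
\[
\frac1{\beta\lambda}\log\E\,\ee^{-\beta\lambda\left(X_V^f-(\frac1\beta-\frac12)Y_V^f\right)}
=\frac\lambda{8\pi}\int|\nabla f|^2+\OO\Bigl(M^{-1/8}\log^5N+\frac{|\lambda|}M\Bigr).
\]
\end{theorem}

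In \cite{BBNY}, the error in Theorem~\ref{t:free} is $\OO(N^{-\kappa})$ for $\kappa<1/24$. The error in Theorem~\ref{t:clt} is there $\OO(M^{-\tau})$ for $0<\lambda\ll M^{1-2\tau}$ and $\tau$ below some $\tau_0(s)>0$. The statements above give every $\kappa<1/4$, and $\tau_0=1/8$ for every $s$. Condition \eqref{e:f} also covers the weaker assumption on the support of $f$ that is indicated in \cite{BBNY}.

\subsection{Related results}

For $\beta=1$ the particles form a determinantal process, and the central limit theorem is due to Rider and Vir\'ag \cite{RV} and to Ameur, Hedenmalm and Makarov \cite{AHM}. The thermodynamic limit of the homogeneous plasma goes back to \cite{LN,SM}. Theorem~\ref{t:free} without a rate was proved in \cite{LS17}.

We know of three proofs of the central limit theorem for general $\beta$. The one in \cite{BBNY} extends the local laws of \cite{BBNY17} to Yukawa gases and improves them with a loop equation. It then compares the plasma with periodic Yukawa gases through random embeddings of the torus. Lebl\'e and Serfaty \cite{LS18} combine a transport argument with the large deviation principle of \cite{LS17} and the local laws of \cite{Le}. Serfaty \cite{Se}, see also \cite{SeL}, obtains a quantitative version from a second-order transport estimate and the work of Armstrong and Serfaty \cite{AS}, where local laws and almost additivity of the free energy come from a screening construction for electric fields. The exponent $1/4$ in Theorem~\ref{t:free} already appears in \cite{Se}. All three proofs need an induction over scales. The last two also treat cases that we do not, such as test functions that meet $\partial S_V$ \cite{LS18}, and microscopic scales or varying temperatures \cite{Se}.

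Our proof borrows several ideas. Resampling one particle underlies Ameur's method of Lagrange polynomials \cite{Am,AR}. Cohen and Hern\'andez \cite{CH} used it to bound the potential in $L^1$ on the macroscopic scale in dimension at least three, and Thoma \cite{Th} proved related maximum principles for correlation functions. Sharp bulk asymptotics for the maximum of the potential were derived in \cite{LLZ,Pe} using fluctuation estimates for linear statistics. Partial balayage is classical \cite{Sa,GS}. Lieb, Rougerie and Yngvason \cite{LRY} used it, under the name of screening regions, to bound the density of Coulomb systems; see also \cite{Ro}. Filling a boundary layer with independent particles is done in \cite{BBNY}. Finally, the passage from a local free energy expansion to the central limit theorem follows \cite{BBNY,LS18}, in the second-order transport form of \cite{Se}.

What we have not found in the literature is the one-step proof of the uniform potential estimate, Theorem~\ref{t:pot}, and its combination with partial balayage to decouple the partition function, Theorem~\ref{t:add}. Apart from \eqref{e:EL}, the formula for $\rho_V$ and textbook potential theory, we use no result from the works above.

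\subsection{Proof sketch}

We measure lengths in units of $N^{-1/2}$. Given the other particles, a particle sits where their potential is within $\log^2N$ of its minimum. Away from the particles the potential is subharmonic. The maximum principle therefore bounds its unit-scale averages by $\OO(\log^2N)$ in the whole plane. This is our only a priori estimate. It is stated in Section~\ref{s:prelim} and proved in Appendix~\ref{s:app}.

In Section~\ref{s:add}, we draw a grid of squares and remove the particles near the grid lines. We neutralize the remaining particles with the part of the background that minimizes their energy. The resulting potential solves an obstacle problem and lies below the original potential. Since a nonzero solution grows quadratically, it must vanish near the grid lines, so the squares do not interact. Conversely, any family of non-interacting squares can be completed by independent particles. Hence the free energy is additive up to the total perimeter, times logarithms.

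Theorem~\ref{t:free} follows by scaling in Section~\ref{s:free}. In Section~\ref{s:clt}, the same additivity gives the Laplace transform of $X_V^f$ for $\lambda$ of order $M$. A change of variables shows that the error is semiconvex in $\lambda$, which controls its derivative and hence all smaller $\lambda$.

\subsection{Notation}

We always take $N$ large and set
\[
L=\log^2N .
\]
The letter $C$ and the constants in $\OO(\cdot)$ may depend on $\beta$, $V$, $s$, $C_0$ and the constant $A$ of Definition~\ref{d:adm}. The open disk with center $x$ and radius $\ell$ is $B(x,\ell)$. Squares are half-open with sides parallel to the axes. A density is identified with the measure it defines. A configuration $\bx$ is a finite set of $|\bx|$ distinct points, identified with its counting measure.

\section{Preliminaries}\label{s:prelim}

\subsection{Potential theory}

A \emph{charge} is a measure $\nu$ that is the sum of a configuration and a bounded, compactly supported, signed density. It is \emph{neutral} if $\nu(\C)=0$. Its potential and energy are
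\[
U^\nu=g*\nu,\qquad \cF(\nu)=\iint_{x\ne y}g(x-y)\,\nu(\mathrm dx)\nu(\mathrm dy).
\]
The function $U^\nu:\C\to(-\infty,\infty]$ is continuous and satisfies $-\Delta U^\nu=2\pi\nu$. It tends to $0$ at infinity if $\nu$ is neutral. For charges without a common atom,
\begin{equation}\label{e:polar}
\cF(\nu+\nu')=\cF(\nu)+2\int U^\nu\dd\nu'+\cF(\nu').
\end{equation}
If $\nu$ is neutral with $n$ atoms and $\nu'$ is its image under $x\mapsto\sqrt q\,x$, then
\begin{equation}\label{e:scale}
\cF(\nu)=\cF(\nu')-\frac n2\log q,
\end{equation}
because $\nu\otimes\nu$ gives mass $-n$ to the complement of the diagonal.

\begin{lemma}\label{l:liou}
\textup{(i)} Let $h:\C\to(-\infty,\infty]$ be lower semicontinuous, bounded below, and superharmonic on an open set $O\ne\C$. If $h\ge c$ outside $O$, then $h\ge c$ everywhere.

\textup{(ii)} Let $h:\C\to(-\infty,\infty]$ be continuous, locally integrable, and bounded near infinity. If $-\Delta h=2\pi\nu$ for a charge $\nu$, then $\nu$ is neutral and $h=U^\nu+\mathrm{const}$.
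\end{lemma}

\begin{proof}
In (i), $\min(h,c)$ is superharmonic on $\C$ and bounded below. By Liouville's theorem it is constant, and it equals $c$ outside $O$. In (ii), $h-U^\nu$ is harmonic with at most logarithmic growth, hence constant. So $U^\nu$ is bounded near infinity, which forces $\nu(\C)=0$.
\end{proof}

By (ii) and Fubini's theorem, if $\chi\in C^2(\C)$ is bounded, $\Delta\chi$ has compact support, and $\nu$ is neutral, then
\begin{equation}\label{e:ibp}
\int\chi\dd\nu=-\frac1{2\pi}\int\Delta\chi\,(U^\nu-c)\qquad\text{for every }c\in\R .
\end{equation}
We also need the standard stability bound; compare \cite{LN,SM}.

\begin{lemma}\label{l:ons}
If $0\le\omega\le A$ has compact support and $\int\omega=|\by|$, then $\cF(\by-\omega)\ge-\pi A|\by|$.
\end{lemma}

\begin{proof}
Replace each point $y$ by the uniform probability measure on $\partial B(y,1)$, whose potential is $\min(g(\cdot-y),0)$. These measures have zero self-energy, and their mutual energies are at most those of the points. The interaction with $-\omega$ increases by at most $2A\int_{B(0,1)}g=\pi A$ per point. The new measure is neutral and has finite logarithmic energy, so that energy is nonnegative \cite[Lemma I.1.8]{ST}.
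\end{proof}

\subsection{Ensembles}

It is convenient to describe the plasma by a background density and a weight.

\begin{definition}\label{d:adm}
Fix $A\ge1$. A pair $(\rho,w)$ of Borel functions on $\C$ is \emph{admissible} if there is a compact set $S\subset B(0,A\sqrt N)$ such that:
\begin{enumerate}
\item[\textup{(i)}] $\int\rho=N$, $A^{-1}\le\rho\le A$ on $S$, and $\rho=0$ outside $S$;
\item[\textup{(ii)}] $0\le w\le1$, $w=1$ on $S$, and $w\ge A^{-1}$ within distance $1/N$ of $S$;
\item[\textup{(iii)}] $\int(1+|x|)^{2\beta}w(x)\dd x\le N^A$.
\end{enumerate}
\end{definition}

We write $w(\mathrm d\bx)=\prod_jw(x_j)\dd x_j$ and
\[
K(\rho)=\frac1{N!}\int_{\C^N}\ee^{-\beta\cF(\bx-\rho)}\,w(\mathrm d\bx).
\]
This is finite by Lemma~\ref{l:ons}. The Gibbs measure of $(\rho,w)$ is the probability measure proportional to the integrand.

\begin{lemma}\label{l:split}
Let $\rho(x)=\rho_V(x/\sqrt N)$ and $w(x)=\min\bigl(1,\ee^{-2\beta NV_{\rm eff}(x/\sqrt N)}\bigr)$. This pair is admissible with $S=\sqrt NS_V$ and $A$ independent of $N$. Its Gibbs measure is the law of $\sqrt N\mathbf z$, and
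\begin{equation}\label{e:ZK}
\log Z_N=-\beta N^2I_V+\frac\beta2N\log N-N+\log K(\rho)+\OO(\log N).
\end{equation}
\end{lemma}

\begin{proof}
Condition (i) follows from \eqref{e:reg}. Condition (ii) holds since $V_{\rm eff}$ vanishes on $S_V$ and is Lipschitz near it. Condition (iii) holds since $V_{\rm eff}(z)\ge\frac\varepsilon4\log|z|$ for large $|z|$, by \eqref{e:growth}. Integrating \eqref{e:EL} against $\mu_V$ gives $I_V=2c_V-\cF(\mu_V)$, and therefore
\[
H(\mathbf z)=N^2I_V+\cF(\mathbf z-N\mu_V)+2N\sum_jV_{\rm eff}(z_j).
\]
Now substitute $\bx=\sqrt N\mathbf z$, and use \eqref{e:scale} and $\log(N!\,N^{-N})=-N+\OO(\log N)$.
\end{proof}

\subsection{Potential estimate}

For an $N$-point configuration $\bx$, define
\[
\Psi=U^{\bx-\rho}-\inf_{\C}U^{\bx-\rho}\ge0 .
\]

\begin{theorem}\label{t:pot}
There is $C_1=C_1(\beta,A)$ such that, under the Gibbs measure of any admissible pair, the following event $\cG$ has probability at least $1-N^{-10}$:
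\begin{equation}\label{e:good}
\int_{B(x,1)}\Psi\le C_1L\quad\text{and}\quad|\bx\cap B(x,1)|\le C_1L\qquad\text{for all }x\in\C .
\end{equation}
\end{theorem}

The proof, in Appendix~\ref{s:app}, uses nothing from Sections~\ref{s:add}--\ref{s:clt}.

\section{Decoupling of the free energy}\label{s:add}

\subsection{Main result}

We assign a partition function to a region by keeping only those configurations that can be made electrically invisible from outside it.

\begin{definition}
Let $D\subset\C$ be a Borel set and $\bx\subset D$ a configuration. A density $\theta$ \emph{screens $\bx$ in $D$} if
\[
0\le\theta\le\rho\one_D,\qquad\int\theta=|\bx|,\qquad U^{\bx-\theta}\text{ is constant on }\C\setminus D .
\]
Let $\cE_D(\bx)$ be the infimum of $\cF(\bx-\theta)$ over such $\theta$, with $\inf\emptyset=+\infty$. For $p>0$, set
\begin{equation}\label{e:Xi}
\Xi_p(D,\rho)=\sum_{0\le n\le\rho(D)}\frac{\ee^{-p(\rho(D)-n)}}{n!}\int_{D^n}\ee^{-\beta\cE_D(\bx)}\,w(\mathrm d\bx).
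\end{equation}
\end{definition}

Thus $p$ is the price of one unit of unused background. The function $\cE_D$ is lower semicontinuous on $n$-point configurations in $D$, hence measurable. Indeed, if $\bx_l\to\bx$ and $\theta_l$ screens $\bx_l$, then along a subsequence $\theta_l\to\theta$ weakly in $L^2$ and $U^{\theta_l}\to U^\theta$ locally uniformly. So $\theta$ screens $\bx$ and the energies converge.

The quantity $\Xi_p(D,\rho)$ depends only on the restrictions of $\rho$ and $w$ to $D$. Increasing $\rho$ allows more screening densities, so
\begin{equation}\label{e:mono}
\ee^{p\rho(D)}\,\Xi_p(D,\rho)\text{ is nondecreasing in }\rho .
\end{equation}
For an admissible pair and $L/2\le p\le2L$, we also have the rough bound
\begin{equation}\label{e:rough}
|\log\Xi_p(D,\rho)|\le2L\rho(D)+1 .
\end{equation}
For the lower bound, keep the term $n=0$. For the upper bound, note that by Lemma~\ref{l:ons} the $n$-th term is at most $(\ee^{\pi\beta A}N^A)^n/n!\le\ee^{L\rho(D)}/n!$.

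\begin{theorem}\label{t:add}
Let $(\rho,w)$ be admissible and $L/2\le p\le2L$. Let $Q_1,\dots,Q_k$, $k\ge1$, be disjoint squares of side $R\ge L$ whose $L$-neighborhoods lie in $S$. Let $Q_0$ be the complement of their union. Then
\[
\log K(\rho)=\sum_{i=0}^k\log\Xi_p(Q_i,\rho)+\OO(kRL^3).
\]
\end{theorem}

We keep this setting for the rest of the section. Put
\[
\cE(\bx)=\sum_{i=0}^k\cE_{Q_i}(\bx\cap Q_i),\qquad W_n=\frac1{n!}\int_{\C^n}\ee^{-\beta\cE(\bx)}\,w(\mathrm d\bx).
\]
Sorting the particles according to the region that contains them gives
\begin{equation}\label{e:prod}
\prod_{i=0}^k\Xi_p(Q_i,\rho)=\sum_{m=0}^N\ee^{-pm}\,W_{N-m}.
\end{equation}

\begin{proposition}[Upper bound]\label{p:ub}
We have $K(\rho)\le\ee^{CkRL^3}\sum_{m=0}^N\ee^{-pm}W_{N-m}$.
\end{proposition}

\begin{proposition}[Lower bound]\label{p:lb}
For every $0\le m\le N$, we have $K(\rho)\ge\ee^{-pm}W_{N-m}$.
\end{proposition}

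Theorem~\ref{t:add} follows from \eqref{e:prod} and these two propositions, since $\log(N+1)\le L$. Both proofs use the following observation. If $\theta_i$ screens $\bx\cap Q_i$ in $Q_i$ for each $i$, and $\theta=\sum_i\theta_i$, then
\begin{equation}\label{e:exact}
\cF(\bx-\theta)=\sum_{i=0}^k\cF\bigl((\bx\cap Q_i)-\theta_i\bigr).
\end{equation}
This holds because each cross term in \eqref{e:polar} is the integral of a constant against a neutral charge.

\subsection{Upper bound: proof of Proposition~\ref{p:ub}}

We first construct the partial balayage of a subconfiguration and compare its potential with $\Psi$.

\begin{lemma}\label{l:bal}
Split an $N$-point configuration into disjoint parts, $\bx=\bx'\cup\by$. There are a density $0\le\theta\le\rho$ with $\int\theta=|\bx'|$ and a constant $c$ such that $u=U^{\bx'-\theta}-c$ satisfies
\[
0\le u\le\Psi,\qquad\theta=\rho\ \text{ a.e.\ on }\{u>0\}.
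\]
\end{lemma}

\begin{proof}
If $\bx'$ is empty, take $\theta=0$ and $u=0$. If $\by$ is empty, take $\theta=\rho$ and $u=\Psi$. Otherwise, minimize $\cF(\bx'-\theta)$ over the convex set $\{0\le\theta\le\rho,\ \int\theta=|\bx'|\}$, which is weakly compact in $L^2(S)$. The functional is weakly continuous, since $U^{\bx'}\in L^2(S)$ and $g(x-y)\in L^2(S\times S)$. So a minimizer $\theta$ exists, and $\int U^{\bx'-\theta}(\theta'-\theta)\le0$ for every competitor $\theta'$.

The sets $\{\theta>0\}$ and $\{\theta<\rho\}$ have positive measure, and a little mass can be moved from the first to the second. Hence the essential supremum of $U^{\bx'-\theta}$ on $\{\theta<\rho\}$ is at most its essential infimum on $\{\theta>0\}$. Choose $c$ between these numbers. Then $\theta=\rho$ a.e.\ on $\{u>0\}$ and $\theta=0$ a.e.\ on $\{u<0\}$. In particular, $u$ is harmonic on the open set $\{u<0\}$, which does not meet $\bx'$. Lemma~\ref{l:liou}(i) gives $u\ge0$.

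Let $\omega=\rho-\theta$. The difference $\Psi-u$ extends across $\bx'$ as $U^{\by-\omega}+\mathrm{const}$. It is superharmonic on $\{u>0\}$, where $\omega$ vanishes. The complement of this set is nonempty because $\omega\ne0$, and there $\Psi-u=\Psi\ge0$. Lemma~\ref{l:liou}(i) gives $u\le\Psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ub}]
Let $\Gamma$ be the open $L$-neighborhood of $\gamma=\bigcup_{i\ge1}\partial Q_i$. It lies in $S$ and can be covered by $\OO(kRL)$ unit disks. For $\bx\in\cG$, put $\by=\bx\cap\Gamma$ and $\bx'=\bx\setminus\Gamma$. By \eqref{e:good}, $m:=|\by|\le m_0:=CkRL^2$. Take $\theta$ and $u$ from Lemma~\ref{l:bal}.

\smallskip\noindent\emph{Step 1: $u$ vanishes within distance $1$ of $\gamma$.}
This is the usual nondegeneracy argument for the obstacle problem \cite{Ca}. Suppose that $\dist(x,\gamma)\le1$ and $u(x)>0$. The disk $B(x,L-1)$ lies in $\Gamma$ and so contains no point of $\bx'$. In this disk $u$ is finite, continuous and subharmonic, and $\Delta u=2\pi\rho\ge2\pi/A$ on $\{u>0\}$. Therefore
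\[
y\longmapsto u(y)-\frac\pi{2A}|y-x|^2
\]
is subharmonic on $O=B(x,L/2)\cap\{u>0\}$. It is positive at $x$, hence positive at some $y\in\partial O$. At this point $u(y)>0$, so $|y-x|=L/2$. Using the mean value inequality, $u\le\Psi$ and \eqref{e:good}, we get
\[
\frac{\pi L^2}{8A}<u(y)\le\frac1\pi\int_{B(y,1)}u\le C_1L .
\]
This is impossible for large $N$.

\smallskip\noindent\emph{Step 2: the energy decouples.}
By Step 1, for each $0\le i\le k$,
\[
-\Delta(u\one_{Q_i})=2\pi(\bx'-\theta)\one_{Q_i}.
\]
By Lemma~\ref{l:liou}(ii), the charge on the right is neutral and its potential is constant outside $Q_i$. Thus $\theta\one_{Q_i}$ screens $\bx'\cap Q_i$ in $Q_i$, and \eqref{e:exact} gives $\cF(\bx'-\theta)\ge\cE(\bx')$. Let $\omega=\rho-\theta$. Then $\by-\omega$ is neutral, $u\ge0$, and $u\omega=0$ a.e. By \eqref{e:polar} and Lemma~\ref{l:ons},
\[
\cF(\bx-\rho)=\cF(\bx'-\theta)+2\int u\dd(\by-\omega)+\cF(\by-\omega)\ge\cE(\bx')-\pi Am .
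\]

\smallskip\noindent\emph{Step 3: integration.}
The event $\cG$ has probability at least $\frac12$. There are $\binom Nm$ choices for the labels of $\by$, and each of its points ranges over $\Gamma$, which has area $|\Gamma|=\OO(kRL)$. Hence
\[
K(\rho)\le2\sum_{m\le\min(m_0,N)}\frac{(\ee^{\pi\beta A}|\Gamma|)^m}{m!}\,W_{N-m}
\le2\exp\bigl(\ee^{\pi\beta A}|\Gamma|+pm_0\bigr)\sum_{m=0}^N\ee^{-pm}W_{N-m}.
\]
Since $pm_0=\OO(kRL^3)$, the proof is complete.
\end{proof}

\subsection{Lower bound: proof of Proposition~\ref{p:lb}}

Let $\bx$ have $N-m$ points and $\cE(\bx)<\infty$. Choose densities $\theta_i$ that screen $\bx\cap Q_i$ in $Q_i$, and put $\theta=\sum_i\theta_i$ and $\omega=\rho-\theta$. Then $0\le\omega\le Aw$ and $\int\omega=m$.

For $m\ge1$, let $\by$ consist of $m$ independent points with density $\omega/m$. The random charge $\by-\omega$ has mean zero, so the cross term in \eqref{e:polar} vanishes on average. Also $\E\,\cF(\by-\omega)=-\cF(\omega)/m\le m\log N$, because $S$ has diameter at most $N$. Thus
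\[
\E\,\cF(\bx+\by-\rho)\le\cF(\bx-\theta)+m\log N .
\]
Since $w\ge A^{-1}\omega/m$, Jensen's inequality gives
\[
\int_{\C^m}\ee^{-\beta\cF(\bx+\by-\rho)}\,w(\mathrm d\by)\ge(AN^\beta)^{-m}\,\ee^{-\beta\cF(\bx-\theta)} .
\]
For $m=0$ this is trivially true, as $\theta=\rho$. By \eqref{e:exact}, optimizing over the $\theta_i$ replaces $\cF(\bx-\theta)$ by $\cE(\bx)$. We now integrate over $\bx$ and use $(N-m)!/N!\ge N^{-m}$ to obtain
\[
K(\rho)\ge(AN^{1+\beta})^{-m}\,W_{N-m}\ge\ee^{-pm}\,W_{N-m}.\tag*{\qed}
\]

\section{Proof of Theorem~\ref{t:free}: free energy expansion}\label{s:free}

\subsection{Free energy of a square}

The next proposition evaluates the terms with $i\ge1$ in Theorem~\ref{t:add}.

\begin{proposition}\label{p:cell}
There is a constant $a$, depending only on $\beta$, such that the following holds with
\[
\sigma(q)=aq+\Bigl(\frac\beta2-1\Bigr)q\log q .
\]
Let $(\rho,w)$ be admissible. Let $Q\subset S$ be a square of side $R\in[L^2,N^{1/4}]$ on which $\rho$ varies by at most $A/R$. Then
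\[
\log\Xi_L(Q,\rho)=\int_Q\sigma(\rho)+\OO(RL^3).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: density one.}
Let $\xi_p(R)$ be the value of $\log\Xi_p$ for a square of side $R$ on which $\rho=w=1$. This number does not involve $N$. As a reference system, let $\rho$ be the indicator function of the closed centered disk of area $N$, and let $w$ be that of its $1$-neighborhood. This pair is admissible. Put $a_N=N^{-1}\log K(\rho)$.

Let $L\le R\le\sqrt A\,N^{1/4}$ and $L/2\le p\le2L$. In a grid of mesh $R$, take the $k$ squares whose $L$-neighborhoods lie in the disk. They leave uncovered an area $N-kR^2=\OO(R\sqrt N)=\OO(N/R)$. Theorem~\ref{t:add} and \eqref{e:rough} give $Na_N=k\xi_p(R)+\OO(NL^3/R)$. Since $\xi_p(R)=\OO(LR^2)$ by \eqref{e:rough}, it follows that
\begin{equation}\label{e:aN}
a_N=R^{-2}\xi_p(R)+\OO(L^3/R).
\end{equation}
For $N\le N'\le2N$, we can apply \eqref{e:aN} to both $N$ and $N'$ with the same values $R=N^{1/4}$ and $p=\log^2N$. Hence $a_{N'}-a_N=\OO(N^{-1/4}L^3)$. Summing over dyadic intervals shows that $a_N$ has a limit $a$ and that $a_N=a+\OO(N^{-1/4}L^3)$. Returning to \eqref{e:aN}, we obtain, for $R$ and $p$ in the above ranges,
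\begin{equation}\label{e:xi}
\xi_p(R)=aR^2+\OO(RL^3).
\end{equation}

\smallskip\noindent\emph{Step 2: constant density $q\in[A^{-1},A]$.}
The dilation by $\sqrt q$ turns the density $q$ into the density $1$ and preserves the screening property. By \eqref{e:scale} and the Jacobian, the $n$-particle integral in \eqref{e:Xi} is $q^{(\beta/2-1)n}$ times the dilated one. Writing $n=qR^2-(qR^2-n)$, we find
\[
\log\Xi_L(Q,q)=\Bigl(\frac\beta2-1\Bigr)R^2q\log q+\xi_p(R\sqrt q),\qquad p=L+\Bigl(\frac\beta2-1\Bigr)\log q .
\]
By \eqref{e:xi}, this equals $R^2\sigma(q)+\OO(RL^3)$.

\smallskip\noindent\emph{Step 3: general density.}
Use \eqref{e:mono} to compare $\rho$ with the constants $\inf_Q\rho$ and $\sup_Q\rho$. Their masses in $Q$ differ by at most $AR$, and $\sigma$ is Lipschitz on $[A^{-1},A]$. So the additional error is $\OO(RL)$.
\end{proof}

\subsection{Conclusion of the proof}

Take $(\rho,w)$ from Lemma~\ref{l:split} and $R=N^{1/4}$. Let $Q_1,\dots,Q_k$ be the squares of a grid of mesh $R$ whose $L$-neighborhoods lie in $S$, so that $kR=\OO(N^{3/4})$. On each of them, $\rho$ varies by $\OO(R/\sqrt N)=\OO(1/R)$. The set $Q_0\cap S$ lies within distance $3R$ of $\partial S$, so by \eqref{e:reg} its area is $\OO(R\sqrt N)=\OO(N^{3/4})$. Theorem~\ref{t:add}, Proposition~\ref{p:cell}, and \eqref{e:rough} for $Q_0$ now give
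\[
\log K(\rho)=\int_S\sigma(\rho)+\OO(N^{3/4}L^3)
=aN+\Bigl(\frac\beta2-1\Bigr)N\int\rho_V\log\rho_V+\OO(N^{3/4}L^3).
\]
Together with \eqref{e:ZK}, this proves Theorem~\ref{t:free} with $\zeta_\beta=(a-1)/\beta$.\qed

\section{Proof of Theorem~\ref{t:clt}: central limit theorem}\label{s:clt}

\subsection{Reduction to two estimates}

Take $(\rho,w)$ from Lemma~\ref{l:split}, and assume that $f\not\equiv0$. Set
\[
r=\sqrt M,\qquad\varphi(x)=\frac M{4\pi}f(x/\sqrt N),\qquad\rho_t=\rho+t\Delta\varphi .
\]
The function $\varphi$ is supported in a closed disk $B$ of radius $C_0r$, and $|\nabla^j\varphi|\le Cr^{2-j}$ for $j\le5$. Choose $t_0>0$, independent of $N$, so that $\rho/2\le\rho_t\le2\rho$ for $|t|\le t_0$. The pairs $(\rho_t,w)$ are then admissible with a common constant $A$. Since $r\le\sqrt N$, we have $|\nabla^j\rho_t|\le Cr^{-j}$ for $j\le3$ in the interior of $S$.

Let $\lambda=tM$. As $U^{\Delta\varphi}=-2\pi\varphi$, formula \eqref{e:polar} gives
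\[
\cF(\bx-\rho_t)=\cF(\bx-\rho)+\lambda X_V^f+\frac{\lambda^2}{8\pi}\int|\nabla f|^2 .
\]
Therefore
\begin{equation}\label{e:laplace}
\log\E\,\ee^{-\beta\lambda X_V^f}=\frac{\beta\lambda^2}{8\pi}\int|\nabla f|^2+\Lambda(t),\qquad\Lambda(t):=\log\frac{K(\rho_t)}{K(\rho)} .
\end{equation}
In particular, $\Lambda$ is smooth. We compare it with $G(t)=\int_S\bigl(\sigma(\rho_t)-\sigma(\rho)\bigr)$. Since $\int\Delta\varphi=0$,
\begin{equation}\label{e:G}
G(0)=0,\qquad G'(0)=\Bigl(\frac\beta2-1\Bigr)MY_V^f,\qquad|G''(t)|\le CM .
\end{equation}

\begin{proposition}\label{p:local}
For $|t|\le t_0$, we have $|\Lambda(t)-G(t)|\le CL^3M^{3/4}$.
\end{proposition}

\begin{proposition}\label{p:convex}
For $|t|<t_0$, we have $\Lambda''(t)\ge-CL^2M$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:clt}]
Let $\eta=\Lambda-G$. By Proposition~\ref{p:convex} and \eqref{e:G}, for $|t|\le t_0/2$ and $0<h<t_0/2$,
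\[
\eta(t\pm h)\ge\eta(t)\pm h\eta'(t)-CL^2Mh^2 .
\]
Using both signs and Proposition~\ref{p:local}, we get $|\eta'(t)|\le CL^3M^{3/4}/h+CL^2Mh$. The choice $h=L^{1/2}M^{-1/8}$ is allowed because $s<\frac12$, and it gives $|\eta'(t)|\le CL^{5/2}M^{7/8}$. Since $\eta(0)=0$, it follows from \eqref{e:G} that, for $|\lambda|\le t_0M/2$,
\[
\Lambda(\lambda/M)=\lambda\Bigl[\Bigl(\frac\beta2-1\Bigr)Y_V^f+\OO\Bigl(L^{5/2}M^{-1/8}+\frac{|\lambda|}M\Bigr)\Bigr].
\]
Insert this into \eqref{e:laplace} and divide by $\beta\lambda$.
\end{proof}

\subsection{Local free energy expansion: proof of Proposition~\ref{p:local}}

Let $R=\sqrt r$, so that $L^2\le R\le N^{1/4}$. Let $Q_1,\dots,Q_k$ be the squares of a grid of mesh $R$ that meet $\supp\varphi$. Then $kR=\OO(r^2/R)=\OO(M^{3/4})$. By \eqref{e:f}, the $L$-neighborhoods of these squares lie in $S$. On each square, $\rho_t$ varies by $\OO(R/r)=\OO(1/R)$.

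Apply Theorem~\ref{t:add} with $p=L$ to $\rho_t$ and to $\rho$, and subtract. The two densities agree on $Q_0$, so the terms with $i=0$ cancel exactly. By Proposition~\ref{p:cell}, the remaining terms sum to $G(t)+\OO(kRL^3)$.\qed

\subsection{Semiconvexity: proof of Proposition~\ref{p:convex}}

\emph{Step 1: change of variables.}
Let $v_t=-\nabla\varphi/\rho_t$, extended by zero outside $\supp\varphi$. Then $\partial_t\rho_t+\dv(\rho_tv_t)=0$. Fix $t$, and for small $h$ let $T_h$ be the flow defined by $\partial_hT_h=v_{t+h}\circ T_h$ and $T_0=\mathrm{id}$. It transports $\rho_t$ to $\rho_{t+h}$. It is the identity outside $\supp\varphi$, and $w=1$ on $\supp\varphi$, so $w\circ T_h=w$. The first two derivatives of $T_h$ at $h=0$ are $v=v_t$ and $\alpha=\partial_tv_t+(v_t\cdot\nabla)v_t$. These fields are supported in $B$ and satisfy
\begin{equation}\label{e:v}
|\nabla^jv|+|\nabla^j\alpha|\le Cr^{1-j}\qquad(0\le j\le2).
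\end{equation}

Write $\nu=\bx-\rho_t$, and let $\E_t$ denote expectation under the Gibbs measure of $(\rho_t,w)$. Substituting $T_hx_j$ for $x_j$ gives $K(\rho_{t+h})=K(\rho_t)\,\E_t\ee^{J(h)}$, where
\[
J(h)=\beta\iint_{x\ne y}\log\frac{|T_hx-T_hy|}{|x-y|}\,\nu(\mathrm dx)\nu(\mathrm dy)+\sum_j\log\det\nabla T_h(x_j).
\]
By Jensen's inequality, $\Lambda(t+h)-\Lambda(t)\ge\E_tJ(h)$, with equality at $h=0$. The maps $T_h^{\pm1}$, $\partial_hT_h$ and $\partial_h^2T_h$ are uniformly Lipschitz, and $\partial_h\log\det\nabla T_h=(\dv v_{t+h})\circ T_h$. So we may differentiate twice under the integrals, and we obtain
\begin{equation}\label{e:second}
\Lambda''(t)\ge\E_tJ''(0),\qquad J''(0)=\beta\iint_{x\ne y}\Theta\dd\nu\dd\nu+\OO(|\bx\cap B|).
\end{equation}
Here, with vectors viewed as complex numbers,
\[
\Theta(x,y)=\re\biggl[\frac{\alpha(x)-\alpha(y)}{x-y}-\Bigl(\frac{v(x)-v(y)}{x-y}\Bigr)^2\biggr].
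\]

\smallskip\noindent\emph{Step 2: the quadratic term.}
The kernel $\Theta$ is symmetric and bounded. Hence $J''(0)=\OO(N^2)$ for every configuration, and the complement of $\cG$ contributes $\OO(1)$ to $\E_tJ''(0)$. On $\cG$ we have $|\bx\cap B|=\OO(LM)$. It remains to show that, on $\cG$,
\begin{equation}\label{e:quad}
\iint_{x\ne y}\Theta\dd\nu\dd\nu=\OO(L^2M).
\end{equation}

Let $B'$ be the closed $1$-neighborhood of $B$. By \eqref{e:v} and the Leibniz rule,
\begin{equation}\label{e:Theta}
|\nabla_x^i\nabla_y^j\Theta(x,y)|\le C|x-y|^{-i-j}\qquad(x,y\in B',\ x\ne y,\ 0\le i,j\le2).
\end{equation}
No mixed derivative of $v(x)-v(y)$ or $\alpha(x)-\alpha(y)$ survives, so two derivatives of $v$ and $\alpha$ suffice here. Take a smooth function $\chi$ that is supported in $B(0,1)$ and equals $1$ on $B(0,\frac12)$. Write $\Theta=\Theta_0+\Theta_1$ with $\Theta_0(x,y)=\chi(x-y)\Theta(x,y)$.

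The kernel $\Theta_0$ vanishes unless $x,y\in B'$ and $|x-y|<1$. By \eqref{e:good}, $|\nu|$ gives mass $\OO(L)$ to each unit disk. So $\Theta_0$ contributes $\OO(L^2M)$ to \eqref{e:quad}.

For $x\notin B'$ we have
\[
\Theta_1(x,y)=-\re\biggl[\frac{\alpha(y)}{x-y}+\frac{v(y)^2}{(x-y)^2}\biggr],
\]
which is understood as zero if $y\notin B$. Thus, for each $y$, both $\Theta_1$ and $\Delta_y\Theta_1$ are bounded $C^2$ functions of $x$ that are harmonic outside $B'$. By symmetry, the same holds with the variables exchanged. Applying \eqref{e:ibp} in $y$ and then in $x$, and using \eqref{e:Theta}, we find
\begin{align*}
\Bigl|\iint\Theta_1\dd\nu\dd\nu\Bigr|
&=\frac1{4\pi^2}\Bigl|\iint_{B'\times B'}\Delta_x\Delta_y\Theta_1(x,y)\,\Psi(x)\Psi(y)\dd x\dd y\Bigr|\\
&\le C\iint_{B'\times B'}\frac{\Psi(x)\Psi(y)}{(1+|x-y|)^4}\dd x\dd y\le CL^2M .
\end{align*}
The last step sums the first bound in \eqref{e:good} over unit disks. This proves \eqref{e:quad}, and the proposition follows from \eqref{e:second}.\qed

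\appendix

\section{Potential estimate: proof of Theorem~\ref{t:pot}}\label{s:app}

Let $\Phi=U^{\bx-\rho}$, and let $\Phi_j=U^{\bx-\delta_{x_j}-\rho}$ be the potential with the $j$-th particle removed. Both functions are bounded below and superharmonic outside $S$. By Lemma~\ref{l:liou}(i), they attain their global minima $\underline\Phi$ and $\underline\Phi_j$ on $S$. Since $\Delta\Phi_j\le2\pi A$, the function $\Phi_j-\frac{\pi A}2|\cdot-x|^2$ is superharmonic for every $x$. Hence
\begin{equation}\label{e:mean}
\frac1{\pi\ell^2}\int_{B(x,\ell)}\Phi_j\le\Phi_j(x)+\pi A\qquad(x\in\C,\ 0<\ell\le2).
\end{equation}

\subsection{Resampling one particle}

By \eqref{e:polar}, the law of $x_j$ given the other particles has density proportional to $\ee^{-2\beta\Phi_j}w$. Let $y_j\in S$ be a minimum point of $\Phi_j$. Definition~\ref{d:adm}(ii), Jensen's inequality on $B(y_j,1/N)$, and \eqref{e:mean} give
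\[
\int\ee^{-2\beta\Phi_j}w\ge\frac\pi{AN^2}\,\ee^{-2\beta(\underline\Phi_j+\pi A)} .
\]
Integrating first over $x_j$, we deduce that
\[
\E\Bigl[(1+|x_j|)^{2\beta}\,\ee^{2\beta(\Phi_j(x_j)-\underline\Phi_j)}\Bigr]\le CN^2\int(1+|x|)^{2\beta}w(x)\dd x\le CN^{A+2}.
\]
Both factors inside the expectation are at least $1$. By Markov's inequality and a union bound, with probability at least $1-CN^{A+3}\ee^{-2\beta L}\ge1-N^{-10}$,
\begin{equation}\label{e:resample}
\Phi_j(x_j)\le\underline\Phi_j+L\quad\text{and}\quad|x_j|\le\ee^L\qquad\text{for all }j .
\end{equation}
We now show that \eqref{e:resample} implies \eqref{e:good} deterministically.

\subsection{Maximum principle}

Let $y\in S$ be a minimum point of $\Phi$. Then
\[
\underline\Phi_j\le\Phi_j(y)=\underline\Phi+\log|y-x_j|\le\underline\Phi+2L .
\]
Recall that $\Psi=\Phi-\underline\Phi$, and set $\bar\Psi(x)=\frac1\pi\int_{B(x,1)}\Psi$.

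Suppose first that $|x-x_j|\le1$ for some $j$. We write
\[
\Psi=g(\cdot-x_j)+(\underline\Phi_j-\underline\Phi)+(\Phi_j-\underline\Phi_j).
\]
The first term has average at most $\frac12$ on any unit disk, and the second is at most $2L$. The third is nonnegative, and $B(x,1)\subset B(x_j,2)$. So \eqref{e:mean} and \eqref{e:resample} give
\[
\bar\Psi(x)\le\frac12+2L+\frac1\pi\int_{B(x_j,2)}(\Phi_j-\underline\Phi_j)\le\frac12+2L+4(L+\pi A)\le7L .
\]
The function $\bar\Psi$ is continuous and bounded. Since $\rho\ge0$, it is subharmonic outside the closed unit disks centered at the particles. Lemma~\ref{l:liou}(i), applied to $-\bar\Psi$, shows that $\bar\Psi\le7L$ on all of $\C$. This is the first bound in \eqref{e:good}.

For the second, fix a smooth $\chi\ge\one_{B(0,1)}$ supported in $B(0,2)$. By \eqref{e:ibp},
\[
|\bx\cap B(x,1)|\le\int\chi(\cdot-x)\,\rho-\frac1{2\pi}\int\Delta\chi(\cdot-x)\,\Psi\le CL .\tag*{\qed}
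\]

\section*{Notation index}
\addcontentsline{toc}{section}{Notation index}

\begin{tabular}{ll}
$L$, $M$, $r$ & $\log^2N$, $Nb^2$, $\sqrt M$\\
$U^\nu$, $\cF(\nu)$ & potential and off-diagonal energy of a charge\\
$(\rho,w)$, $S$, $K(\rho)$ & admissible pair, support of $\rho$, partition function\\
$\Psi$, $\cG$ & potential minus its minimum, and the event \eqref{e:good}\\
$\cE_D$, $\Xi_p(D,\rho)$ & screened energy and partition function of a region\\
$\sigma(q)$ & limiting value of $\log\Xi_L$ per unit area at density $q$
\end{tabular}

\end{document}
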